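# Boundedness at and below the exponent 1 + n/4 in a quasilinear chemotaxis–May–Nowak system

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimensions $n\ge4$, solutions of the chemotaxis–May–Nowak system with diffusivity $D(s)\ge k_Ds^{m-1}$ are known to be bounded when $m>1+\frac n4$. For the fully parabolic system with $n\ge5$ we lower this to $m>\frac{n+2}4+\frac4{n+4}$. We prove boundedness at $m=1+\frac n4$ for both the fully parabolic and the parabolic–elliptic–parabolic system. For the latter we also construct finite-time blow-up when $m<3-\frac4n$, which determines its critical exponent in dimension four.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain, $\chi>0$ and $\kappa\in\{0,1\}$. We study

$$
\begin{aligned}
u_t&=\nabla\cdot(D(u)\nabla u)-\chi\nabla\cdot(u\nabla v)-u-uw+\varphi,\\
\kappa v_t&=\Delta v-v+uw,\\
w_t&=\Delta w-w+v,
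\end{aligned}\tag{1.1}
$$

with homogeneous Neumann conditions. Throughout, $D\in C^2([0,\infty))$ is positive and $0\le\varphi\le\varphi_*$. The data $u_0,w_0$, and $v_0$ if $\kappa=1$, lie in $W^{2,\infty}(\Omega)$, are nonnegative and nontrivial, and satisfy the boundary condition. As in [2], we take $\varphi$ Hölder continuous for the local theory. Our estimates use only its bounds.

There is a unique maximal classical solution on $[0,T_{\max})$, and it is positive for $t>0$. If $T_{\max}<\infty$, then $\|u\|_\infty+\|w\|_\infty$ is unbounded [3, Lemma 1.1]. We call the solution *globally bounded* if $T_{\max}=\infty$ and

$$\sup_{t>0}\big(\|u\|_{\infty}+\|v\|_{W^{1,\infty}}+\|w\|_{\infty}\big)<\infty .$$

The question is for which $m$ this follows from

$$D(s)\ge k_Ds^{m-1}\quad(s\ge0),\qquad k_D>0. \tag{1.2}$$

### Previous results

For $n\ge4$ the following sufficient conditions are known. Those of [4] are quoted from [1].

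| | $\kappa=0$ | $\kappa=1$ |
|---|---|---|
| Wang–Wang [3] | $m>2+\frac n2-\frac2n$ | $m>1+\frac n2-\frac2n$ |
| Zheng–Wang [4] | $m>2+\frac n4-\frac2n$ | $m>\frac32+\frac n4-\frac2n$ |
| Bai–Li–Liu–Luo [1] | $m>1+\frac n4$ | $m>1+\frac n4$ |

Blow-up for $\kappa=0$ and $n\in\{2,3\}$ was found by Tao and Winkler [5] for $m=1$, and in [3] for $m<1$. Bai, Li and Liu [2] proved boundedness for $n=3$ and $m>\frac43$, and showed that this is sharp when $\kappa=0$. For $\kappa=0$ and $n\ge4$ they obtained blow-up when $0<m\le2-\frac2n$. The range $2-\frac2n<m\le1+\frac n4$ remained open for $n\ge4$.

### New results

**Theorem 1.** *Let $\kappa=1$ and $n\ge5$. If (1.2) holds with*
$$m>\frac{n+2}{4}+\frac{4}{n+4}=1+\frac n4-\frac{n-4}{2(n+4)},$$
*then every solution is globally bounded.*

**Theorem 2.** *Let $\kappa\in\{0,1\}$ and $n\ge4$. If (1.2) holds with $m\ge1+\frac n4$, then every solution is globally bounded.*

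Neither theorem requires smallness, symmetry, convexity of $\Omega$, or an upper bound on $D$.

**Theorem 3.** *Let $\kappa=0$, $n\ge4$, $\Omega=B_R(0)$, and let $\varphi$ be radial. Suppose that $\int_0^\infty D=\infty$ and $D(s)\le K_D(1+s)^{m-1}$ with $m<3-\frac4n$. Then there are smooth radial data for which $T_{\max}<\infty$ and $u$ is unbounded. The mass $\int_\Omega u_0$ can be any positive number if $n\ge5$, and any sufficiently large number if $n=4$.*

For the prototype $D(s)=(1+s)^{m-1}$ with $m>0$, there are two consequences.

* If $n=4$ and $\kappa=0$, all solutions in a ball with radial $\varphi$ are globally bounded **if and only if** $m\ge2$.
* If $n=5$ and $\frac{79}{36}<m<\frac{11}5$, blow-up occurs for $\kappa=0$ but never for $\kappa=1$. The two systems therefore have different critical exponents.

We do not claim that Theorem 1 is optimal. For $\kappa=0$ and $n\ge5$, the range $3-\frac4n\le m<1+\frac n4$ remains open.

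**Idea of Theorem 1.** A concentration of width $r$ with $u\sim r^{-4}$ and $v\sim u^{m-1}$ requires infecting a mass $r^{n-4(m-1)}$ within time $r^2$. Thus $1+\frac n4$ is the scaling threshold of the mass estimates. To pass it, we show that uninfected cells cannot be supplied this quickly: the mass infected during a short time interval is bounded by a power of its length.

## 2. Preliminaries

Write
$$\ell=m-1,\quad f=uw,\quad F(t)=\int_\Omega f,\quad 2^*=\frac{2n}{n-2},\quad s_0=1+2\varphi_*+\|u_0\|_\infty .$$
Unmarked integrals are over $\Omega$. The letter $I$ always denotes a time interval of length at most $1$. Constants $c,C>0$ do not depend on time. Other notation is local to each section.

For $m\ge1$, (1.2) and the positivity of $D$ give $D(s)\ge d_0(1+s)^\ell$ with $d_0>0$. So we may decrease $m$ when proving Theorems 1 and 2.

Integrating the equations gives, as in [1, 3],
$$\|u\|_1+\kappa\|v\|_1+\|w\|_1\le C,\qquad \int_IF\le C. \tag{2.1}$$
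Here $C$ depends on the initial data only through their $L^1$ norms.

We use the following standard facts. The Neumann semigroup $S(t)=e^{t(\Delta-1)}$ has a symmetric kernel, and (see [8, 12])
$$0\le S(t;x,y)\le Ct^{-n/2}e^{-t/2-c|x-y|^2/t},\qquad \|\nabla S(t)g\|_\infty\le Ct^{-1/2}e^{-t/2}\|g\|_\infty . \tag{2.2}$$
Also $\|\nabla S(t)v_0\|_\infty\le C$. For $\kappa=1$ and $1<r<\infty$, maximal regularity [1, Lemma 2.3] gives
$$\int_0^te^{s-t}\big(\|\Delta v\|_r^r+\|v_t\|_r^r\big)\,ds\le C_r+C_r\int_0^te^{s-t}\|f\|_r^r\,ds. \tag{2.3}$$
For every $\theta>0$,
$$\|g\|_{2^*}\le C\|g\|_{H^1}\le C_\theta(\|\nabla g\|_2+\|g\|_\theta). \tag{2.4}$$
For nonnegative functions $y,d,g$ of time with $y(0)=0$,
$$y'+\tfrac12y+d\le g\quad\Longrightarrow\quad \sup y+\sup_I\int_Id\le C\sup_I\int_Ig. \tag{2.5}$$
Finally, testing the first equation with $ku^{k-1}$, $k\ge2$, gives
$$\frac d{dt}\int u^k+\int u^k+k(k-1)\int D(u)u^{k-2}|\nabla u|^2\le-\chi(k-1)\int u^k\Delta v+|\Omega|\varphi_*^k. \tag{2.6}$$

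The first lemma is the Moser–Alikakos iteration [6], with the dependence on the drift recorded.

**Lemma 1.** *Let $D\ge d_0$, $T<T_{\max}$ and $A=1+\sup_{t<T}\|\nabla v\|_\infty$. For $p\ge1$,*
$$\sup_{t<T}\|u\|_\infty\le C_pA^{(n+2)/p}\Big(1+\sup_{t<T}\|u\|_p\Big).$$

*Proof.* Integrate the taxis term of (2.6) by parts. Young's inequality gives
$$\frac d{dt}\int u^k+\int u^k+d_0\|\nabla u^{k/2}\|_2^2\le Ck^2A^2\int u^k+|\Omega|\varphi_*^k .$$
By Nash's inequality, $K\|g\|_2^2\le d_0\|\nabla g\|_2^2+CK^{1+n/2}\|g\|_1^2$ for $K\ge1$. Hence $X_k=\max\{s_0,\sup_{t<T}\|u\|_k\}$ satisfies $X_k^k\le C(kA)^{n+2}X_{k/2}^k$. Iterate over $k=2^jp$, $j\ge1$. ∎

The second is a weak form of Hamilton's gradient estimate [9].

**Lemma 2.** *For bounded $g\ge0$, $0<\varepsilon<1$ and $0<t\le1$,*
$$|\nabla S(t)g|\le C_\varepsilon t^{-1/2}\|g\|_\infty^\varepsilon\,(S(t)g)^{1-\varepsilon}.$$

*Proof.* Normalize $\|g\|_\infty=1$. Replacing $g$ by $e^{\delta\Delta}g$ and letting $\delta\to0$ at the end, we may assume that $y=(e^{t\Delta}g)^\varepsilon\in(0,1]$ is smooth up to $t=0$. Put $k=\varepsilon^{-1}-1$ and $Q=|\nabla y|^2$. Then $y_t=\Delta y+kQ/y$, so
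$$Q_t\le\Delta Q+2k\,\nabla y\cdot\nabla Q/y-2kQ^2/y^2 .$$
On $\partial\Omega$ we have $\partial_\nu Q\le C_\Omega Q$ [11, Lemma 4.2]. Choose a smooth $\omega>0$ on $\overline\Omega$ with $\partial_\nu\omega<-C_\Omega\omega$.

A positive maximum of $t\omega Q$ on $\overline\Omega\times[0,1]$ then lies at an interior point of $\Omega$. There $|\nabla Q|\le CQ$, $\Delta Q\le CQ$ and $Q_t\ge-Q/t$. Thus $2kQ/y^2\le t^{-1}+C+Ck\sqrt Q/y$, which gives $tQ\le C_\varepsilon$. ∎

## 3. Proof of Theorem 1

Let $\kappa=1$ and $n\ge5$. We may assume
$$\frac{n-2}4+\frac4{n+4}<\ell<\frac n4 .$$
In particular $\ell>1$. Set $a=1/\ell$ and $\sigma=n-4\ell\in(0,2)$.

Fix $T<T_{\max}$. All times lie in $(0,T)$, and suprema of functions are over $\Omega\times(0,T)$. Extend $f$ by zero to negative times, and put
$$V=1+v,\quad U=2+\sup u,\quad N=\sup V,\quad \tau_0=U^{-1/2},\quad \mathcal M(\tau)=\sup_{|I|\le\tau}\int_IF .$$
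We write $X\lessapprox Y$ if $X\le C_\varepsilon U^\varepsilon Y$ for **every** $\varepsilon>0$. The constant $C_\varepsilon$ must be independent of $T$ and of the parameters $t,I,\tau,L$ below. Our aim is to bound $U$ independently of $T$.

### 3.1. Linear estimates

**Lemma 3.** *Let $0\le\alpha\le1$, $\lambda=\frac n2-\alpha$ and $K=\max\{1,\sup_{\tau_0\le\tau\le1}\tau^{-\alpha}\mathcal M(\tau)\}$. Then*
$$N\le CK\tau_0^{-\lambda},\qquad w\le CK^{1/\lambda}V^{1-1/\lambda}.$$

*Proof.* Duhamel's formula gives
$$v(t)=S(t)v_0+\int_0^tS(s)f(t-s)\,ds,\qquad w(t)=S(t)(w_0+tv_0)+\int_0^tsS(s)f(t-s)\,ds .$$
The initial data and the range $s\ge1$ contribute at most $C$. Since $\lambda>1$, a dyadic decomposition and (2.2) yield
$$\int_\tau^1s^jS(s)f(t-s)\,ds\le CK\tau^{j-\lambda}\qquad(j=0,1,\ \ \tau_0\le\tau\le1).$$
For $s\le\tau_0$ use $f\le U\sup w$ and $U\tau_0^2=1$. This gives $\sup w\le CK\tau_0^{1-\lambda}+\frac12\sup w$, and then $N\le C_1K\tau_0^{-\lambda}$.

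Comparing the two Duhamel formulas also gives $w\le v+C$, and $w\le\tau v+CK\tau^{1-\lambda}$ for $\tau_0\le\tau\le1$. Take $\tau=(C_1K/V)^{1/\lambda}\ge\tau_0$. Use the second bound if $\tau\le1$, and the first otherwise. ∎

Taking $\alpha=0$ and using (2.1) and (2.2), we obtain
$$N\le CU^{n/4},\qquad w\le CV^{1-2/n},\qquad \sup f+\sup|\nabla v|\le CUN . \tag{3.1}$$
In particular $\log N\lessapprox1$. By (2.3) and (2.1),
$$\int_I\!\int|v_t|^r\le C_r(UN)^{r-1}\quad(r>1),\qquad\text{hence}\qquad \int_I\!\int|v_t|\lessapprox1. \tag{3.2}$$
Testing the second equation with $1+\log V$ gives
$$\int_I\!\int|\nabla\sqrt V|^2\le C(1+\log N)\lessapprox1. \tag{3.3}$$

### 3.2. Control of $u^\ell$ by $v$

Let $h(s)=\int_{s_0}^sD(r)r^{-1}\,dr$. This is an increasing bijection from $(0,\infty)$ to $\mathbb R$. Let $G$ be its inverse. Then
$$h(s)-h(s')\ge c(s^\ell-s'^\ell)\ge c(s-s')^\ell\quad(s\ge s'>0),\qquad G'\le CG^{1-\ell}. \tag{3.4}$$
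With $P=h(u)-\chi v$, the first equation reads $u_t=\nabla\cdot(u\nabla P)-u-f+\varphi$. We use entropies built from the zero-flux states $P=\text{const}$, in the spirit of adapted entropies for conservation laws [7].

Fix $C_0$ so large that on the set
$$E=\{u^\ell\ge C_0V\}$$
we have $u\ge8s_0$ and $h(u/2)-\chi v\ge h(u/4)$. This is possible by (3.4).

**Lemma 4.** *The following estimates hold.*

(a) $\displaystyle\int u^\ell\lessapprox1$ *and* $\displaystyle\int_I\!\int\mathbf 1_E\,u^{\ell(2+2/n)}\lessapprox1$.

(b) $U^\ell\lessapprox N+U$.

(c) *For $L\ge1$, the function $\eta_L=\int_0^u\min\{L,(h(s)-\chi v)_+\}\,ds$ satisfies $\int\eta_L\lessapprox L^a$.*

*Proof.* Let $\Theta$ be nondecreasing, locally Lipschitz and zero on $(-\infty,0]$. The function $\eta(u,v)=\int_0^u\Theta(h(s)-\chi v)\,ds$ is $C^1$, with
$$\eta_u=\Theta(P),\qquad \eta_v=-\chi\int_0^{P_+}\Theta'(p)\,G'(p+\chi v)\,dp,\qquad 0\le\eta\le u\,\Theta(P).$$
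Where $\Theta(P)\ne0$ we have $u>s_0$, so $\varphi-u\le-u/2$ there. Also $\eta=0$ at $t=0$. We obtain
$$\frac d{dt}\int\eta+\frac12\int\eta+\int u\nabla P\cdot\nabla\Theta(P)\le\int|\eta_v||v_t| . \tag{3.5}$$

For $\Theta(p)=\min\{L,p_+\}$, (3.4) gives $|\eta_v|\le\chi\big(G(L+\chi v)-G(\chi v)\big)\le CL^a$. Now (2.5) and (3.2) prove (c).

Next let $q>1$ and $\Theta(p)=G(p_+)^{q\ell-1}-s_0^{q\ell-1}$. Put $z=G(P_+)$, so that $s_0\le z\le\max\{u,s_0\}$. Since $G'(p+\chi v)\le CG(p)^{1-\ell}$,
$$|\eta_v|\le C_q\int_{s_0}^zs^{q\ell-2}s^{1-\ell}\,ds\le C_qz^{(q-1)\ell}.$$
On $\{P>0\}$ we have $u\ge z$ and $\nabla P=D(z)\nabla z/z$. So the third term of (3.5) is at least $c_q\|\nabla z^{(q+1)\ell/2}\|_2^2$. Apply (2.4), using $\|z\|_1\le C$, and Young's inequality
$$z^{(q-1)\ell}|v_t|\le\delta z^{(q+1)\ell}+C_\delta|v_t|^{(q+1)/2}.$$
Then (2.5) and (3.2) give
$$\sup_t\int\eta+\int_I\big\|z^{(q+1)\ell/2}\big\|_{2^*}^2\le C_q(UN)^{(q-1)/2}. \tag{3.6}$$

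On $E$ we have $z\ge u/4$. Restricting the integral defining $\eta$ to $[u/2,u]$ also gives $\eta\ge c_qu^{q\ell}$ on $E$. Taking $q$ close to $1$ in (3.6), we see that $g=\mathbf 1_Eu^\ell$ satisfies
$$\sup_t\|g\|_1+\int_I\|g\|_{2^*}^2\lessapprox1 .$$
Since $\int g^{2+2/n}\le\|g\|_{2^*}^2\|g\|_1^{2/n}$, and $u^\ell\le C_0V$ off $E$, this proves (a).

For every $q>1$, (3.6) also gives $\|u\|_{q\ell}^\ell\le C_q(N+\sqrt{UN})\le C_q(N+U)$. Lemma 1 with $p=q\ell$ large, together with (3.1), proves (b). ∎

### 3.3. The supply of uninfected cells

**Lemma 5.** *For $L\ge1$,*
$$\int_IF\lessapprox L^{a-1}\Big(1+|I|L+\int_I\!\int_{\{v<L\}}|\nabla v|^2\Big).$$

*Proof.* Define
$$g(s)=\int_0^s\frac{D(r)}{1+r}\,dr,\qquad \theta(u,v)=\min\Big\{1,\frac{g(u)+v}L\Big\},\qquad \xi(u,v)=\int_0^u\theta(s,v)\,ds .$$
If $\theta(u,v)<1$, then $v<L$ and $1+u\le CL^a$. Consequently
$$0\le\xi_v\le CL^{a-1},\qquad \int(1-\theta)f\le CL^a\|w\|_1\le CL^a .$$
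Moreover, by Young's inequality,
$$
\begin{aligned}
-\nabla\theta\cdot\big(D(u)\nabla u-\chi u\nabla v\big)
&=-\frac{\mathbf 1_{\{\theta<1\}}}L\,(\nabla g(u)+\nabla v)\cdot\big((1+u)\nabla g(u)-\chi u\nabla v\big)\\
&\le CL^{a-1}\mathbf 1_{\{v<L\}}|\nabla v|^2 .
\end{aligned}
$$
Differentiating $\int\xi$ therefore gives
$$\frac d{dt}\int\xi+F\le CL^{a-1}\Big(L+\int|v_t|+\int_{\{v<L\}}|\nabla v|^2\Big).$$

By (3.2), it remains to show that $\int\xi\lessapprox L^{a-1}$. We have $g(s)\le C+(h(s)-\chi v)_++\chi v$. Hence
$$\xi\le L^{-1}\eta_L+Cu\min\{1,V/L\}\le L^{-1}\eta_L+CL^{a-1}uV^{1-a}.$$
Since $\int uV^{1-a}\le\|u\|_\ell\|V\|_1^{1-a}$, Lemma 4(a) and (c) finish the proof. ∎

### 3.4. The gradient on sublevel sets

Set
$$B_0=U^{\sigma/(2n)},\qquad B=\max\big\{B_0,\ C_0^a\sup\,(wV^{a-1-2/n})\big\},\qquad L_0=(\tau_0B_0)^{-\frac n{n+2}}=U^{\frac{2\ell}{n+2}} .$$
By the definition of $B$, we have $f\le BV^{1+2/n}$ off $E$.

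**Lemma 6.** *For $1\le L\le L_0$,*
$$\int_I\!\int_{\{v<L\}}|\nabla v|^2\lessapprox1+|I|\,BL^{1+2/n}.$$

*Proof.* Let $f_1=f\,\mathbf 1_{\{f\le BV^{1+2/n}\}}$ and $f_2=f-f_1$. Write
$$v=S(t)v_0+v_1+v_2,\qquad v_i(t)=\int_0^tS(s)f_i(t-s)\,ds\in[0,v(t)].$$
The term $S(t)v_0$ has bounded gradient.

*Step 1: the term $v_2$.* Let $J(y)=\int_0^y\min\{r,L\}\,dr$. Testing the equation for $v_2$ with $\min\{v_2,L\}$ gives
$$\frac d{dt}\int J(v_2)+\int J(v_2)+\int_{\{v_2<L\}}|\nabla v_2|^2\le\int f_2\min\{V,L\}.$$
Put $p=\ell(2+\frac2n)$ and $\delta=(2+\frac2n)\frac\sigma n\in(0,1)$. Then
$$2-\tfrac2n-\delta=\tfrac4n(p-1),\qquad L_0^\delta=B_0^{4p/(n+2)}\le B_0^{p-1}.$$
The last inequality holds because $p>2+\frac2n\ge\frac{n+2}{n-2}$ for $n\ge5$.

The set $\{f_2>0\}$ lies in $E$, and on it $V^{4/n}\le Cu/B_0$ by (3.1). So on this set
$$f_2\min\{V,L\}\le CL^\delta uV^{2-2/n-\delta}\le CL_0^\delta B_0^{1-p}u^p\le Cu^p .$$
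Lemma 4(a) and (2.5) now give $\int_I\int_{\{v<L\}}|\nabla v_2|^2\lessapprox1$.

*Step 2: the term $v_1$.* Fix $t$ and let $\Sigma=\{x:v(x,t)<L\}$. We claim that
$$\int_\Sigma|\nabla v_1(t)|^2\lessapprox BL^{1+2/n}. \tag{3.7}$$
By (3.1), there is a positive integer $j_0\le C\log U$ with $2^{-j_0/2}\sup f\le1$. By (2.1) and (2.2), the ranges $s<2^{-j_0}$ and $s>1$ contribute at most $C$ to $|\nabla v_1(t)|$. Since $j_0\lessapprox1$, it suffices to prove the bound in (3.7) for each piece
$$y=\int_\tau^{2\tau}S(s)f_1(t-s)\,ds,\qquad \tau=2^{-j},\quad1\le j\le j_0 .$$

We have $y=S(\tau)y_0$ with $0\le y_0\le\sup f$, and $y\le L$ on $\Sigma$. Lemma 2 therefore gives $|\nabla y|^2\lessapprox\tau^{-1}Ly$ on $\Sigma$. Put $\psi_s=S(s)\mathbf 1_\Sigma\in[0,1]$. By the symmetry of $S(s)$,
$$\int_\Sigma|\nabla y|^2\lessapprox\frac{LB}\tau\int_{(\tau,2\tau)\cap(0,t)}\int V(t-s)^{1+2/n}\,\psi_s\,dx\,ds. \tag{3.8}$$

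Fix $s$ in this range and write $\widetilde V=V(t-s)$. Partition $\Omega$ into its intersections $Q$ with a grid of cubes of side $\sqrt\tau$. Since $f\ge0$, we have $S(s)\widetilde V\le V(t)\le2L$ on $\Sigma$. Combining this with (2.2),
$$\int_Q\widetilde V\psi_s=\int_\Sigma S(s)(\widetilde V\mathbf 1_Q)\le\int_{\mathbb R^n}\min\big\{2L,\ CNe^{-c\,\mathrm{dist}(x,Q)^2/\tau}\big\}\,dx\lessapprox L\tau^{n/2}.$$
The last step uses $\min\{X,Y\}\le X^{1-\varepsilon}Y^\varepsilon$ and (3.1).

Extend $\widetilde V^{1/2}$ to $\mathbb R^n$ by an operator that is bounded on both $L^2$ and $H^1$. The Sobolev inequality on each cube and (2.1) give
$$\sum_Q\|\widetilde V\|_{L^{n/(n-2)}(Q)}\le C\big(\|\nabla\widetilde V^{1/2}\|_2^2+\tau^{-1}\big).$$
Since $\psi_s\le\psi_s^{2/n}$, Hölder's inequality yields
$$\int\widetilde V^{1+2/n}\psi_s\le\sum_Q\|\widetilde V\|_{L^{n/(n-2)}(Q)}\Big(\int_Q\widetilde V\psi_s\Big)^{2/n}\lessapprox L^{2/n}\big(\tau\|\nabla\widetilde V^{1/2}\|_2^2+1\big).$$
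By (3.3), the integral of this over $s$ is $\lessapprox\tau L^{2/n}$. Inserting it into (3.8) proves (3.7), and with it the lemma. ∎

### 3.5. Conclusion

Define
$$\alpha_0=\frac{n\sigma}{8\ell},\qquad \alpha_1=\frac{n(1-a)}{n+2},\qquad \alpha_2=\frac n2-\frac1{a-2/n}=\frac{n\sigma}{n+\sigma}.$$
The inequality $\alpha_1>\alpha_0$ is equivalent to $4\ell(n+4)>n^2+2n+8$, which is exactly the hypothesis of Theorem 1. The inequality $\alpha_2>\alpha_0$ is equivalent to $\ell>n/6$, which holds because $\ell>\max\{1,\frac{n-2}4\}$. Put
$$\alpha=\min\{\alpha_1,\alpha_2\}\in(\alpha_0,1),\qquad \delta_0=\frac{2\ell}n(\alpha-\alpha_0)>0 .$$

Let $\tau_0\le\tau\le1$. If $\tau B\le1$, take $L=(\tau B)^{-n/(n+2)}\in[1,L_0]$ in Lemmas 5 and 6. Then $\tau L\le\tau BL^{1+2/n}=1$, so
$$\mathcal M(\tau)\lessapprox L^{a-1}=(\tau B)^{\alpha_1}\le(\tau B)^\alpha .$$
If $\tau B>1$, then $\mathcal M(\tau)\le C(\tau B)^\alpha$ by (2.1). Thus $K\lessapprox B^\alpha$ in Lemma 3. Writing $\overline N=K\tau_0^{-\lambda}$ and using $\tau_0B_0=U^{-2\ell/n}$, we get
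$$N\le C\overline N,\qquad \overline N\lessapprox(B/B_0)^\alpha\,U^{\frac n4-\frac{2\ell\alpha}n}=(B/B_0)^\alpha\,U^{\ell-\delta_0}. \tag{3.9}$$

Since $\alpha\le\alpha_2$, we have $a-\frac2n-\frac1\lambda\ge0$. Lemma 3 therefore also gives
$$wV^{a-1-2/n}\le CK^{1/\lambda}\overline N^{\,a-2/n-1/\lambda}=C\tau_0\overline N^{\,a-2/n}\lessapprox B_0(B/B_0)^{\alpha(a-2/n)},$$
where we used $\tau_0U^{\ell(a-2/n)}=B_0$. Hence $B/B_0\lessapprox(B/B_0)^{\alpha(a-2/n)}$. This exponent is less than $1$, so $B/B_0\lessapprox1$.

Now (3.9) and Lemma 4(b) give
$$U^\ell\lessapprox U^{\ell-\delta_0}+U .$$
As $\ell>1$, this bounds $U$ independently of $T$. The remaining bounds follow from (3.1), and the extensibility criterion gives $T_{\max}=\infty$. ∎

## 4. Proof of Theorem 2

We may take $\ell=n/4$. The case $\kappa=1$, $n\ge5$ is contained in Theorem 1. In the other cases it suffices to prove
$$\sup_t\big(\|w\|_2+\|u\|_k\big)<\infty\qquad\text{for every finite }k\ge2. \tag{4.1}$$
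Indeed, assume (4.1), and suppose $w$ is bounded in $L^q$ with $2\le q<\infty$. Then $f$ is bounded in $L^r$ for all $r<q$, so $v$ is bounded in $L^q$. Hence $w$ is bounded in $L^{\tilde q}$ with $1/\tilde q=(1/q-1/n)_+$. After finitely many steps $w$ is bounded. Then $f$ is bounded in $L^{2n}$ and $v$ in $W^{1,\infty}$, and Lemma 1 bounds $u$.

### 4.1. The case $\kappa=0$, $n\ge5$

Set
$$p=\ell(\ell-1),\qquad q=\frac{\ell n}{n-2},\qquad \frac1r=\frac2n+\frac1q=\frac{6n-8}{n^2}.$$
Then $1<r<n/2$, so elliptic regularity gives $\|v\|_q\le C\|f\|_r$. Define $\Psi$ by $\Psi''(s)=(1+s)^{p-2}$ and $\Psi(0)=\Psi'(0)=0$, and put
$$X=\|(1+u)^\ell\|_q,\qquad y=\|w\|_{n/2}^\ell=\|w^\ell\|_2 .$$

Test the first equation with $\Psi'(u)$. We have $-\Delta v\le f$, $\int_0^us\Psi''(s)\,ds\le(1+u)^p/p$ and $\Psi'(u)(\varphi-u)\le C$. Since $p+\ell=\ell^2$, (2.4) and Hölder's inequality give
$$\frac d{dt}\int\Psi(u)+cX^\ell\le C\int(1+u)^pf+C\le CX^{\ell-1}\|f\|_r+C. \tag{4.2}$$
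Testing the third equation with $w^{2\ell-1}$ gives
$$\frac d{dt}y^2+c\|w^\ell\|_{2^*}^2\le C\|v\|_q\,\|w^\ell\|_{2^*}^{2-2/\ell}\,\|w\|_{n/2}.$$
Interpolation with $\|w\|_1\le C$ shows that $\|w^\ell\|_{2^*}^2\ge cy^{2+\delta}$ for some $\delta>0$. Applying Young's inequality and dividing by $y$, we get
$$y'+cy^{1+\delta}\le C\|f\|_r^\ell. \tag{4.3}$$

The key step is to interpolate $\|f\|_r$ against $F$. With $\theta=\frac4{n+4}$,
$$\frac1r=\theta+(1-\theta)\Big(\frac1{\ell q}+\frac2n\Big),\qquad \theta\ell=1-\theta .$$
Therefore
$$\|f\|_r^\ell\le F^{\theta\ell}\big(\|u\|_{\ell q}\|w\|_{n/2}\big)^{(1-\theta)\ell}\le(X^\ell)^\theta(Fy)^{1-\theta}\le\varepsilon X^\ell+C_\varepsilon Fy .$$
By (4.2) and (4.3), the function $Y=y+\int\Psi(u)$ thus satisfies
$$Y'+c(X^\ell+y^{1+\delta})\le C_2FY+C .$$

Since $\Psi(s)=o(s^{\ell^2})$ as $s\to\infty$, we have $\int\Psi(u)\le\varepsilon X^\ell+C_\varepsilon$. So for every $K>0$,
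$$Y'\le(C_2F-K)Y+C_K .$$
Take $K=1+C_2\sup_I\int_IF$. Gronwall's inequality bounds $Y$, and hence $\|w\|_{n/2}$, uniformly in time.

Finally, (2.6) and (2.4) give
$$\frac d{dt}\int u^k+\int u^k+c\|u\|_{\frac{(k+\ell)n}{n-2}}^{k+\ell}\le C\|u\|_{\frac{(k+1)n}{n-2}}^{k+1}\|w\|_{n/2}+C .$$
As $\ell>1$, Young's inequality proves (4.1).

### 4.2. The case $n=4$, $\kappa\in\{0,1\}$

Now $D(s)\ge d_0(1+s)$. Test the first equation with $1+\log(1+u)$ and the second with $2Kv$, where $K$ is a large constant. Put
$$Z=\int(1+u)\log(1+u)+\kappa K\|v\|_2^2,\qquad \mathcal D=\|u\|_{H^1}^2+\|v\|_{H^1}^2 .$$
Then
$$Z'+c\mathcal D\le C\int uvw+C,\qquad Z^{3/2}\le C\mathcal D+C. \tag{4.4}$$
The second inequality follows from (2.1) and Nash's inequality $\|g\|_2\le C\|g\|_{H^1}^{2/3}\|g\|_1^{1/3}$.

Call $I=[t_0,t_1]$ *good* if $\int_IF\le\varepsilon$. On such an interval write $w=w_1+w_2$, where
$$w_1(t)=\int_{t_0}^t\mathcal K(t-s)f(s)\,ds,\qquad w_2(t)=S(t-t_0)\big(w(t_0)+\kappa(t-t_0)v(t_0)\big).$$
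Here $\mathcal K(s)=sS(s)$ if $\kappa=1$, and $\mathcal K(s)=\int_s^\infty S(r)\,dr$ if $\kappa=0$. By (2.2), both kernels are at most $C|x-y|^{-2}$.

Hardy's inequality $\int_\Omega|x-y|^{-2}g(x)^2\,dx\le C\|g\|_{H^1}^2$ holds uniformly in $y$. It gives $\int uvw_1\le C\varepsilon\mathcal D$. Also
$$\int uvw_2\le\|u\|_2\|v\|_4\|w_2\|_4\le C\mathcal D^{5/6}\|w_2\|_4 .$$
Fix $\varepsilon$ small. By (4.4), on every good interval
$$Z'+cZ^{3/2}+c\mathcal D\le C(1+\|w_2\|_4)^6. \tag{4.5}$$
Moreover, for $t_0\le s<t_1$,
$$\|w(t_1)\|_4\le\|S(t_1-s)w(s)\|_4+C\int_s^{t_1}\mathcal D^{1/2}. \tag{4.6}$$

Let $Y=1+Z+\|w\|_4$, and fix a positive integer $J\ge\varepsilon^{-1}\sup_I\int_IF$. We need two facts.

1. *On any good interval, $Y(t_1)\le CY(t_0)^6$.* Indeed, $s\|S(s)g\|_4\le C\|g\|_2$ gives $\|w_2\|_4\le CY(t_0)$. Now integrate (4.5) and use (4.6) with $s=t_0$.

2. *On a good interval of length $1/J$, $Y(t_1)\le C$.* Indeed, (2.1) and (2.2) bound $\|w_2\|_4$ on the second half of the interval. The superlinear damping in (4.5) then bounds $Z$ and $\int\mathcal D\,dt$ on the last quarter. Apply (4.6) on that quarter, using $\|w(s)\|_1\le C$.

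Every interval of length at most $1$ splits into at most $J$ good intervals. For $t\le1$, fact 1 therefore bounds $Y(t)$ in terms of $Y(0)$. For $t>1$, one of the $J$ equal subintervals of $[t-1,t]$ is good. Apply fact 2 there, and then fact 1 at most $J$ times. Hence $\sup_tY<\infty$.

So $w$ is bounded in $L^4$. If $\kappa=1$, then $v$ is bounded in $L^2$, and (2.2) bounds $w$ in $L^q$ for every finite $q$.

Put $g=u^{(k+1)/2}$ in (2.6). If $\kappa=0$, use $-\Delta v\le uw$. If $\kappa=1$, use Young's inequality and (2.3) with $r=k+1$. In both cases
$$\int u(t)^k+c\int_0^te^{s-t}\|g\|_{H^1}^2\,ds\le C+C\int_0^te^{s-t}\int g^2W\,dx\,ds,$$
where $W=w$ if $\kappa=0$ and $W=1+w^{k+1}$ if $\kappa=1$. The function $W$ is bounded in $L^4$. Interpolation with the mass bound gives
$$\int g^2W\le C\|g\|_{8/3}^2\le\delta\|g\|_{H^1}^2+C_\delta$$
for every $\delta>0$. This proves (4.1). ∎

## 5. Proof of Theorem 3

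We use the mass function of Jäger and Luckhaus [10] and the positivity of $(1-\Delta)w$ observed in [2]. A shrinking barrier was used for $n=3$ in [2]. Here the barrier is a thin shell whose radius is driven by the infection itself, and it is coupled to a growing barrier for $w$.

Increasing $m$ if necessary, assume $1<m<3-\frac4n$. Fix $\gamma\in(0,1)$ with
$$3n-4-2\gamma>nm. \tag{5.1}$$

For radial $g$ write $\langle g\rangle(r)=\int_0^rs^{n-1}g(s)\,ds$, and let $\zeta_\rho(r)=(\rho^2+r^2)^{-(n-2)/2}$. The radial Neumann Green function of $1-\Delta$ has the form $g_1(\min\{r,s\})\,g_2(\max\{r,s\})$. Here $g_1$ and $g_2$ are positive solutions of the homogeneous equation, comparable to $1$ and to $r^{2-n}$ respectively. So there is $c_0=c_0(n,R)>0$ such that, for radial $g\ge0$ and $0<\rho\le R$,
$$c_0\,\langle g\rangle(\rho)\,\zeta_\rho(r)\le(1-\Delta)^{-1}g\,(r)\le C\,\langle g\rangle(R)\,r^{2-n}. \tag{5.2}$$

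**The data.** Fix $M>0$. If $n=4$, require $c_02^{-n/2}M>2n^2$. Let $\rho_0<\min\{1,R\}$ be small. All constants below are independent of $\rho_0$. In every dimension $n\ge4$ we may assume
$$c_02^{-n/2}M\rho_0^{4-n}>2n^2. \tag{5.3}$$
Take smooth radial $u_0,y_0\ge0$ supported in $B_{\rho_0/2}$, with $\langle u_0\rangle(R)=2M$ and $\langle y_0\rangle(R)=1$. Set $w_0=(1-\Delta)^{-1}y_0$. By uniqueness, the solution is radial.

The functions $\mathcal U=\langle u\rangle$, $\mathcal V=\langle v\rangle$ and $\mathcal F=\langle f\rangle$ satisfy
$$\mathcal U_t\ge r^{n-1}D(u)u_r+\chi u(\mathcal F-\mathcal V)-\mathcal U-\mathcal F. \tag{5.4}$$
The function $(1-\Delta)w=S(t)y_0+\int_0^tS(t-s)f(s)\,ds$ is nonnegative, and its integral is $\int w\le C$. So $w\le Cr^{2-n}$ by (5.2). Together with (2.1), and (5.2) applied to $v$, this gives
$$\mathcal U\le C_3,\qquad \mathcal F(R,t)\le\mathcal F(r,t)+Cr^{2-n},\qquad \mathcal V(r,t)\le Cr^2\mathcal F(R,t). \tag{5.5}$$

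Let $\Phi(s)=\int_0^sD$, which is a bijection of $[0,\infty)$. Choose $C_4$ with $\Phi^{-1}(3x)\le C_4x$ for $0\le x\le\sqrt M$. Define $\rho(t)$ and $\delta(t)$ by
$$\rho'=-\frac{c_0}{2n}\rho^{1-\gamma}\mathcal F(\rho,t),\quad\rho(0)=\rho_0,\qquad \delta'=\mathcal F(\rho,t)+C_3+C_4+1,\quad\delta(0)=0 .$$
On compact time intervals $\mathcal F(\rho,t)=O(\rho^n)$, so $\rho>0$ on $[0,T_{\max})$. The equation for $\rho$ gives $\int_0^t\mathcal F(\rho(s),s)\,ds\le C\rho_0^\gamma$. Hence $\delta\le M/8$ for $t\le\rho_0$, if $\rho_0$ is small.

Let $T^*\le\min\{\rho_0,T_{\max}\}$ be maximal such that $\mathcal U(\rho(t),t)\ge M/2$ on $[0,T^*)$. Then $T^*>0$.

**Step 1: $w>\underline w:=\rho^\gamma\zeta_\rho$ on $[0,T^*)$.** This holds at $t=0$ by (5.2), if $\rho_0^\gamma<c_0$. As long as $w\ge\underline w$,
$$\mathcal F(\rho,t)\ge2^{-n/2}M\rho^{2-n+\gamma}. \tag{5.6}$$
Direct calculation gives
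$$\underline w_t\le n\frac{|\rho'|}\rho\,\underline w=\frac{c_0}2\mathcal F(\rho,t)\zeta_\rho,\qquad (1-\Delta)\underline w\le n^2\rho^{\gamma-2}\zeta_\rho<\frac{c_0}2\mathcal F(\rho,t)\zeta_\rho .$$
The last inequality uses (5.3) and (5.6). By (5.2), $\underline w_t-\Delta\underline w+\underline w<v$. Since also $\partial_\nu\underline w<0$, there can be no first contact point.

By (5.6), $(\rho^{n-2})'\le-c$ on $[0,T^*)$. So for small $\rho_0$,
$$T^*\le C\rho_0^{n-2}<\rho_0. \tag{5.7}$$

**Step 2: $\mathcal U(\rho(t),t)\ge7M/8$ on $[0,T^*)$.** For $0\le\mu\le M$ put
$$A(t)=\rho^{-(3n-4-2\gamma)},\qquad \Pi(\mu,t)=A\mu(M-\mu)+\sqrt{M-\mu},\qquad \underline u=\Phi^{-1}(\Pi).$$
The upper bound on $D$ gives $1/\underline u\le C(\Pi^{-1}+\Pi^{-1/m})$. By (5.1),
$$\int_0^M\frac{d\mu}{\underline u}\le C\big(A^{-1}\log A+A^{-1/m}\big)=o(\rho^n)\qquad(\rho\to0).$$
For small $\rho_0$ we can therefore define $r(\mu,t)\in[\rho/2,\rho]$ by
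$$\frac{r^n}n=\frac{\rho^n}n-\int_\mu^M\frac{d\mu'}{\underline u(\mu',t)} .$$
The derivative $\partial_t(1/\underline u)$ is nonpositive, and it is bounded on compact time intervals. So $r$ is $C^1$ in $t$, and $r^{n-1}r_t\ge\rho^{n-1}\rho'$.

We claim that
$$Z(\mu,t):=\mathcal U(r(\mu,t),t)+\delta(t)-\mu>0\qquad\text{on }[0,M]\times[0,T^*).$$
At $t=0$ we have $Z=2M-\mu>0$. Suppose $Z$ first vanishes at $(\mu,t)$. Clearly $\mu\ne0$. Also $\mu\ne M$, because $Z_\mu=u/\underline u-1\to+\infty$ as $\mu\uparrow M$.

Hence $Z_\mu=0$, $Z_{\mu\mu}\ge0$ and $Z_t\le0$ at this point. The first two conditions give
$$u=\underline u,\qquad r^{n-1}D(u)u_r\ge r^{2n-2}u\,\Pi_\mu .$$
Here $\Pi_\mu=A(M-2\mu)-\frac12(M-\mu)^{-1/2}$. If $(M-\mu)^{-1/2}\ge AM/2$, then $\Pi\le3\sqrt{M-\mu}$, and so $u\le C_4\sqrt{M-\mu}$. Thus in all cases
$$u\,\Pi_\mu\ge uA\big(\tfrac34M-2\mu\big)-C_4 .$$
By (5.5), for small $\rho_0$,
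$$\chi\mathcal V(r,t)+\rho^{n-1}|\rho'|\le C\rho^2\mathcal F(R,t)\le\tfrac\chi2\mathcal F(r,t)+C\rho^{4-n}.$$
Insert these bounds and (5.4) into $Z_t=\mathcal U_t+ur^{n-1}r_t+\delta'$. We obtain
$$0\ge Z_t\ge1+u\Big[r^{2n-2}A\big(\tfrac34M-2\mu\big)+\tfrac\chi2\mathcal F(r,t)-C\rho^{4-n}\Big].$$

Note that $r^{2n-2}A$ is comparable to $\rho^{2-n+2\gamma}$. There are two cases.

* If $\mu\le M/4$, the bracket is at least $c\rho^{2-n+2\gamma}-C\rho^{4-n}$.
* If $\mu>M/4$, then $\mathcal U(r,t)=\mu-\delta\ge M/8$, and Step 1 gives $\mathcal F(r,t)\ge c\rho^{2-n+\gamma}$. The bracket is then at least $c\rho^{2-n+\gamma}-C\rho^{2-n+2\gamma}-C\rho^{4-n}$.

Since $0<\gamma<1$, both expressions are positive for small $\rho_0$. This contradiction proves the claim. Taking $\mu=M$ completes Step 2.

**Conclusion.** If $T^*<T_{\max}$, then Step 2, (5.7) and continuity contradict the maximality of $T^*$. Hence $T_{\max}=T^*<\infty$.

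If $u$ were bounded, then $\|v\|_\infty\le\|u\|_\infty\|w\|_\infty$ would make $\|w\|_\infty$ grow at most exponentially. This contradicts the extensibility criterion, so $u$ is unbounded. ∎
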